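\documentclass[10pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\newtheorem{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathfrak{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cl}{\operatorname{cl}_\tau}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\dprk}{\operatorname{dp-rk}}

\begin{document}

\begin{flushleft}
{\Large\textbf{The Ellis group of an NIP group does not depend on the model}}
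\end{flushleft}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small
\noindent\textbf{Abstract:} Let $G$ be a group definable in an NIP theory. We prove that the Ellis group of the $G(M)$-flow of types finitely satisfiable in $M$ is, as a topological group, independent of the model $M$. This answers a question of Jagiella, of Krupi\'nski and Simon, and of Basso and Zucker. For arbitrary NIP groups it was previously known, by a theorem of Stonestrom, that the size of the Ellis group is bounded independently of $M$. Our isomorphism is explicit, and the proof is local: it applies to a single bi-invariant NIP formula in any theory.

We then bound the dimension of this group. Every Lie quotient of it has dimension at most the dp-rank of $G$. For a bi-invariant formula $\phi$ of VC-codensity $\delta$, every Lie quotient of the local Ellis group, or of $G/G^{00}_\phi$, has dimension at most $\delta$. These bounds are sharp. They replace Stonestrom's bound $(4\delta)^2$, and need neither countability nor, in the local case, a global NIP assumption.

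\medskip
\noindent\textbf{AI Declaration:} This paper was written by an AI system. The author of \cite{stonestrom} asks that the notion of piecewise strong f-genericity introduced there not be used in such work. We use neither that notion nor any result whose proof relies on it.

\medskip
\noindent\textbf{Notation:} $T$ is a complete $L$-theory with monster model $\CC$, and $G$ is a $\varnothing$-definable group. Models are small elementary substructures of $\CC$. We assume that $T$ is NIP only where we say so. Groups acting on flows are discrete. We write $[n]=\{1,\dots,n\}$, and $\phi^1,\phi^0$ for $\phi,\neg\phi$.
}

\section{Introduction}

Newelski \cite{newelski1,newelski2} proposed to study a definable group $G$ through the action of $G(M)$ on the space $S_G^{\mathrm{fs}}(\CC,M)$ of global types in $G$ that are finitely satisfiable in a model $M$. This space is a compact semigroup. If $\cI$ is a minimal left ideal and $u\in\cI$ is an idempotent, then $u\cI$ is a group, which carries Ellis' $\tau$-topology. Up to isomorphism it depends on neither $\cI$ nor $u$. Following \cite{stonestrom}, we call it the `Ellis group of $G(M)$'.

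Newelski conjectured that in tame situations this group is $G/G^{00}_M$. Chernikov and Simon proved this for definably amenable NIP groups \cite{cs}, but it fails for $\mathrm{SL}_2(\mathbb{R})$ \cite{gpp}. Under NIP, the group $G/G^{00}_M$ is compact Hausdorff and, by \cite{shelah}, independent of $M$. So one can still ask whether the Ellis group shares these two properties. Hausdorffness was proved by Chernikov, Gannon and Krupi\'nski \cite{cgk} for countable $M$, and by Basso and Zucker \cite{bz} in general. This leaves the following.

\begin{question}\label{q}
If $T$ is NIP, is the Ellis group of $G(M)$ independent of $M$?
\end{question}

The strongest general result so far is Theorem 2 of Stonestrom's paper \cite{stonestrom}. It says that restriction to a submodel is injective on the Ellis group, which therefore has size at most $2^{|T|}$. It gives no homomorphism between the Ellis groups of two models. Our main theorem answers Question \ref{q} positively. Note that if $M\preccurlyeq N$, then $S_G^{\mathrm{fs}}(\CC,M)$ is a subsemigroup of $S_G^{\mathrm{fs}}(\CC,N)$.

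\begin{maintheorem}\label{A}
Let $T$ be NIP and $M\preccurlyeq N$. Let $u\cI$ be an Ellis group of $G(M)$, and let $\cJ$ be any minimal left ideal of $S^{\mathrm{fs}}_G(\CC,N)$. Then $u\cJ$ is an Ellis group of $G(N)$. If $v$ is its identity element, then
\[u\cI\to u\cJ,\qquad k\mapsto kv\]
is an isomorphism of topological groups. In particular, any two models of $T$ give isomorphic Ellis groups.
\end{maintheorem}

Call a formula $\phi(x,y)$ implying $x\in G$ `bi-invariant' if its instances are closed under left and right translation. Using $\phi$-types in place of complete types, one obtains the `local Ellis group' of $\phi$ over $M$; see Section \ref{local}.

\begin{maintheorem}\label{B}
Let $T$ be arbitrary and let $\phi$ be a bi-invariant NIP formula. Then the conclusion of Theorem \ref{A} holds for the local Ellis groups of $\phi$.
\end{maintheorem}

Both statements are cases of Theorem \ref{main}. The proof views the Ellis group as the automorphism group of a minimal ideal, and has two halves. First, $\cJ$ contains exactly one minimal $G(M)$-subflow, since two of them would let us build the independence property from products of elements of $G(M)$. This subflow is a copy of $\cI$, so automorphisms of $\cJ$ restrict to automorphisms of $\cI$. Second, every automorphism of $\cI$ extends to $\cJ$. Here the point is that, in a minimal flow, a clopen VC-set or its complement is generic with a bound depending only on the VC-dimension. Such a bounded statement passes to elementary extensions. The proof uses neither forking nor Hausdorffness of the $\tau$-topology.

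Since the Ellis group is now an invariant of $G$, one would like to bound it by other invariants of $G$. For a compact Hausdorff group $K$, let $\dim K$ be the supremum of the dimensions of its Lie quotients. By Peter--Weyl, if $\dim K\leqslant d$ then $K$ is an inverse limit of compact Lie groups of dimension at most $d$. Hrushovski \cite{hrushovski} says that $K$ has `finite Archimedean rank' when $\dim K$ is finite. Theorem 3 of \cite{stonestrom} shows that the Ellis group has finite Archimedean rank when $T$ and $M$ are countable and the formulas of $T$ have bounded VC-codensity. If $\delta$ bounds the codensity of formulas in a variable from $G$, the dimension obtained there is at most $(4\delta)^2$. In that situation $\dprk(G)\leqslant\delta$, so the following is stronger.

\begin{maintheorem}\label{C}
Let $T$ be NIP, and let $K$ be the Ellis group of $G$ or the group $G/G^{00}$. Then $\dim K\leqslant\dprk(G)$. If $T$ is strongly dependent, then $\dim K$ is finite.
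\end{maintheorem}

In the local setting there are three compact groups to consider; the last two are defined in Section \ref{quotients}.

\begin{maintheorem}\label{D}
Let $T$ be arbitrary and let $\phi$ be a bi-invariant formula of VC-codensity at most $\delta<\infty$. Then $\dim K\leqslant\delta$ when $K$ is any of the following:
\begin{enumerate}
\item the local Ellis group of $\phi$;
\item $G/G^{00}_\phi$;
\item $G/G^{00}_{\phi,\mu}$, for $\mu$ a definable left-invariant Keisler measure on $\phi$-formulas.
\end{enumerate}
\end{maintheorem}

Theorem 5 of \cite{stonestrom} gives (2) with the bound $(4\delta)^2$, assuming that all of $T$ is NIP. Parts (1) and (2) answer two questions from Section 7 of that paper. Part (3) answers the bi-invariant case of Question 7.18(1) of \cite{hrushovski}, as it is formulated in \cite[Section 7]{stonestrom}. The bounds in Theorems \ref{C} and \ref{D} are attained by tori (Example \ref{sharp}).

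\subsection{Earlier work on Question \ref{q}}

Newelski began the comparison of Ellis groups across models in \cite{newelski2}. The `full extensions' of Section \ref{independence} are a variant of the extensions he works with. Question \ref{q} is Conjecture 1.6 of Jagiella \cite{jagiella} and Question 11.10 of \cite{bz}. According to \cite{stonestrom}, it was also raised by Krupi\'nski and Simon, whose partial results are unpublished. Besides the definably amenable case, positive answers were known in the o-minimal and $p$-adic settings \cite{jagiella,yz}, where they rest on the structure theory of definable groups. For the different flow in which $\mathrm{Aut}(\CC)$ acts on a type space, absoluteness of the Ellis group holds in every theory \cite{kns}. For our flow some hypothesis is needed, since outside NIP the quotient $G/G^{00}_M$ can grow with $M$.

\section{Preliminaries}

\subsection{Topological dynamics}

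Let $H$ be a group. Let $E$ be a compact Hausdorff semigroup, equipped with a homomorphism $H\to E$ with dense image, such that the maps $x\mapsto xy$ ($y\in E$) and $x\mapsto hx$ ($h\in H$) are continuous. We do not distinguish $h$ from its image. Then $E$ is an $H$-flow and is its own enveloping semigroup. The following is standard; see \cite{auslander} and \cite[Appendix A]{rzepecki}.

\begin{fact}\label{ellis}
The minimal left ideals of $E$ are its minimal subflows. Let $\cI$ be one of them.
\begin{enumerate}
\item $\cI$ is the disjoint union of the groups $u\cI$, for $u\in\cI$ idempotent, and $xu=x$ for all $x\in\cI$ and all such $u$.
\item For a fixed idempotent $u\in\cI$, the continuous $H$-equivariant maps $\cI\to\cI$ are exactly the maps $x\mapsto xk$ with $k\in u\cI$. All of them are automorphisms.
\end{enumerate}
\end{fact}

For $f\in E$ and $A\subseteq E$, let $f\circ A$ be the set of limits of nets $h_ia_i$ with $h_i\in H$, $h_i\to f$ and $a_i\in A$. One has $f\circ(f'A)\subseteq(ff')\circ A$. The $\tau$-topology on $u\cI$ has closure operator $\cl(A)=u\cI\cap(u\circ A)$. We will use its well-known description by graphs (compare \cite[Chapter 14]{auslander}). For $A\subseteq u\cI$, let $\Gamma(A)$ be the closure in $\cI^2$ of $\{(x,xa):x\in\cI,\ a\in A\}$.

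\begin{lemma}\label{graph}
For $k\in u\cI$ and $A\subseteq u\cI$, we have $k\in\cl(A)$ if and only if $(u,k)\in\Gamma(A)$.
\end{lemma}
\begin{proof}
Since $Hu$ is dense in $\cI$, the set $\Gamma(A)$ is the closure of $\{(hu,ha):h\in H,\ a\in A\}$. If $h_i\to u$ and $h_ia_i\to k$, then $(h_iu,h_ia_i)\to(u,k)$. Conversely, suppose that $(h_iu,h_ia_i)\to(u,k)$, and pass to a subnet with $h_i\to f$. Then $fu=u$, so $k\in f\circ A=f\circ(uA)\subseteq u\circ A$.
\end{proof}

A zero-dimensional flow is `tame' if no clopen set has an infinite Boolean independent sequence of translates. The next fact is needed only for Theorems \ref{C} and \ref{D}, and to justify the phrase `topological group' in Theorems \ref{A} and \ref{B}.

\begin{fact}\label{hausdorff}
Suppose that $E$ is zero-dimensional and tame. Then $u\cI$ is a compact Hausdorff topological group in the $\tau$-topology, and $D\cap u\cI$ is measurable for its completed Haar measure whenever $D\subseteq E$ is clopen.
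\end{fact}

The first assertion is due to \cite{cgk} and \cite[Theorem 11.7]{bz}. In this generality the two assertions are Lemma 3.3 and Corollary 3.5 of \cite{hk}.

\subsection{VC-theory}

A family of sets is a `VC-class' if it has finite VC-dimension. Its VC-codimension is the largest size of a Boolean independent subfamily, and each of these two numbers is bounded in terms of the other. If $\cF_1,\dots,\cF_l$ are VC-classes and $\beta$ is a Boolean term, then $\{\beta(F_1,\dots,F_l):F_i\in\cF_i\}$ is a VC-class. By Sauer--Shelah, a family of VC-dimension at most $d$ has at most $(m+1)^d$ traces on an $m$-element set. We use the VC-theorem only for finite families. All of this can be found in \cite[Chapter 6]{simon}.

\begin{fact}\label{vc}
For all $d$ and $\varepsilon>0$ there is $r$ with the following property. If $\cF$ is a finite family of measurable sets in a probability space $(X,\nu)$, of VC-dimension at most $d$, then there are $b_1,\dots,b_r\in X$ such that
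\[\Big|\nu(F)-\tfrac1r\big|\{l\in[r]:b_l\in F\}\big|\Big|\leqslant\varepsilon\quad\text{for all }F\in\cF.\]
\end{fact}

The VC-codensity of $\phi(x,y)$ is the infimum of the $\delta$ such that there are $O(n^\delta)$ $\phi$-types over any $n$ parameters. It is finite exactly when $\phi$ is NIP.

An `ict-pattern of depth $\kappa$ in $G$' consists of formulas $\psi_i(x,y_i)$ and parameters $e_{i,j}$ ($i<\kappa$, $j<\omega$) with the following property: for each $\sigma:\kappa\to\omega$ there is $g\in G(\CC)$ such that $\psi_i(g,e_{i,j})$ holds exactly when $j=\sigma(i)$. The dp-rank of $G$ is the supremum of the depths of such patterns. In a strongly dependent theory there is no pattern of infinite depth \cite[Chapter 4]{simon}.

\subsection{Local Ellis semigroups}\label{local}

\emph{For the rest of the paper, fix a set $\Delta$ of bi-invariant NIP $L$-formulas $\phi(x,y)$, each implying $x\in G$. We assume that $\Delta$ contains the formula $x\in G$ and is closed under Boolean combinations,} taken in disjoint parameter variables and with complements relative to $G$. There are two cases of interest.
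\begin{itemize}
\item $T$ is NIP and $\Delta$ consists of all bi-invariant formulas. Then every definable subset of $G$ is an instance of a formula in $\Delta$, as one sees by passing from $\phi(x,y)$ to $\phi(zxz',y)$.
\item $\Delta$ is generated by a single bi-invariant NIP formula $\phi$.
\end{itemize}

For $\phi\in\Delta$ and a model $M$, let $\cF_\phi(M)=\{\phi(G(M),c):c\in\CC^y\}$. By compactness, a set $S\subseteq G(M)$ belongs to $\cF_\phi(M)$ if and only if
\begin{equation}\label{finite}
\text{for every finite }F\subseteq G(M)\text{ there is }c\in M^y\text{ with }S\cap F=\phi(F,c).
\end{equation}
The union $\cA_M=\bigcup_{\phi\in\Delta}\cF_\phi(M)$ is a Boolean algebra closed under left and right translation. Let $E_M$ be its Stone space, that is, the space of global $\Delta$-types finitely satisfiable in $M$. A map from $G(M)$ to a zero-dimensional compact Hausdorff space extends continuously to $E_M$ exactly when preimages of clopen sets lie in $\cA_M$.

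If $q\in E_M$ and $D\subseteq E_M$ is clopen, then
\begin{equation}\label{closed}
\{g\in G(M):gq\in D\}\in\cA_M.
\end{equation}
Indeed, let $D$ be given by $\phi(x,c)$, and let $b$ realize the restriction of $q$ to the formulas $\phi(gx,c)$, $g\in G(M)$. The set in question is $\{g:\phi(gb,c)\}$, and $\phi(xb,c)$ is an instance of $\phi$.

So $pq=\lim_{g\to p}gq$ defines a semigroup structure on $E_M$ of the kind considered above, with $H=G(M)$. In the first case $E_M$ is $S^{\mathrm{fs}}_G(\CC,M)$. In the second, its Ellis group is what we call the local Ellis group of $\phi$. Local Ellis groups are also the subject of work of Pekmezci, reported in \cite[Section 7]{stonestrom}.

If $M\preccurlyeq N$, then $E_M$ is the closure of $G(M)$ in $E_N$, and is a subsemigroup. Finally, since $G(M)$ is dense in $E_M$ and the formulas of $\Delta$ are NIP, the translates of any clopen subset of $E_M$ form a VC-class. In particular $E_M$ is tame.

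\section{Two results on minimal flows}

\subsection{Uniform genericity}

In this subsection, $X$ is a minimal $H$-flow and $D\subseteq X$ is a clopen set whose translates form a VC-class. Let $C$ be the closure in $[0,1]^X$ of the convex hull of the functions $\mathbf{1}_{hD}$, $h\in H$. This set is compact, convex and translation-invariant. Write $\osc(f,U)=\sup_Uf-\inf_Uf$.

Our first lemma is a version of the familiar link between tameness and fragmentability \cite{gm}.

\begin{lemma}\label{fragmented}
For every $f\in C$, the infimum of $\osc(f,U)$ over non-empty open $U\subseteq X$ is $0$.
\end{lemma}
\begin{proof}
Suppose that the infimum is $\gamma>0$. Choose $U$ with $\osc(f,U)<5\gamma/4$, and put $\alpha=\inf_Uf$. Since $f$ oscillates by at least $\gamma$ on each non-empty open subset of $U$, both
\[P=\{x\in U:f(x)<\alpha+\gamma/4\}\quad\text{and}\quad Q=\{x\in U:f(x)>\alpha+3\gamma/4\}\]
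are dense in $U$. Let $r$ be given by Fact \ref{vc} for $\varepsilon=\gamma/8$ and the VC-codimension of the translates of $D$. The clopen sets
\[W_{\bar h}=\Big\{x:\tfrac1r\sum_{l\in[r]}\mathbf{1}_{h_lD}(x)>\alpha+\gamma/2\Big\},\qquad\bar h\in H^r,\]
form a VC-class.

Let $P_0\subseteq P$ and $Q_0\subseteq Q$ be finite. Approximate $f$ on $P_0\cup Q_0$ to within $\gamma/8$ by a convex combination of the $\mathbf{1}_{hD}$. View its coefficients as a probability measure on $H$, and apply Fact \ref{vc} to the sets $\{h:x\in hD\}$ for $x\in P_0\cup Q_0$. This gives $\bar h$ such that $W_{\bar h}$ contains $Q_0$ and misses $P_0$.

Now suppose we have $n$ of the sets $W_{\bar h}$, all $2^n$ of whose Boolean cells meet $U$. The cells are open, so each contains a point of $P$ and a point of $Q$. A further set $W_{\bar h}$ separating these points splits every cell within $U$. By induction we get arbitrarily large independent subfamilies of a VC-class, a contradiction.
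\end{proof}

\begin{lemma}\label{constant}
$C$ contains a constant function.
\end{lemma}
\begin{proof}
The map $f\mapsto\osc(f,X)$ is lower semicontinuous, so it attains its minimum $\gamma$ at some $f\in C$. Suppose that $\gamma>0$. By Lemma \ref{fragmented}, take a non-empty open $U$ with $\osc(f,U)\leqslant\gamma/2$. By minimality there is a finite $A\subseteq H$ such that $Ax$ meets $U$ for every $x\in X$. The function $f'(x)=|A|^{-1}\sum_{a\in A}f(ax)$ lies in $C$. For each $x$, at least one of its terms is a value of $f$ on $U$. Hence
\[\osc(f',X)\leqslant\frac{\gamma/2+(|A|-1)\gamma}{|A|}<\gamma,\]
a contradiction.
\end{proof}

We now combine the minimax theorem with the VC-theorem, as is done in the proof of the $(p,q)$-theorem \cite{matousek}.

\begin{proposition}\label{uniform}
There is $r$, depending only on the VC-dimension of $\{hD:h\in H\}$, such that $X$ is covered by $r$ translates of $D$ or by $r$ translates of $X\setminus D$.
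\end{proposition}
\begin{proof}
Let $r$ be given by Fact \ref{vc} for $\varepsilon=1/10$ and a common bound on the VC-dimension and codimension. Replacing $D$ by its complement if necessary, we may assume by Lemma \ref{constant} that $C$ contains a constant $t\geqslant1/2$. Suppose that no $r$ translates of $D$ cover $X$.

Let $B\subseteq H$ be finite and non-empty. No probability measure on $B$ gives mass at least $1/3$ to all of the sets $\{h\in B:x\in hD\}$, $x\in X$, since Fact \ref{vc} would then give $r$ translates covering $X$. There are only finitely many such sets. So by the minimax theorem there is a finitely supported probability measure $\nu$ on $X$ with $\nu(hD)\leqslant1/3$ for all $h\in B$. By Fact \ref{vc} there are $x_1,\dots,x_r\in X$ with
\[\tfrac1r\sum_{l\in[r]}\mathbf{1}_{hD}(x_l)\leqslant\tfrac13+\tfrac1{10}\qquad\text{for all }h\in B.\]
These are closed conditions on $X^r$, so by compactness one tuple satisfies them for all $h\in H$. Then $\frac1r\sum_lf(x_l)\leqslant13/30$ for all $f\in C$, which contradicts $t\geqslant1/2$.
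\end{proof}

\subsection{The action of an elementary subgroup}

A subset of a group is `generic' if finitely many left translates of it cover the group. The idea of obtaining the independence property from products of witnesses goes back to the Baldwin--Saxl argument and to \cite{shelah}. In the next lemma the witnesses are chosen adaptively.

\begin{lemma}\label{key}
Let $M\preccurlyeq N$ and $S\in\cA_N$, and put $S^1=S$ and $S^0=G(N)\setminus S$. There are a finite $F\subseteq G(M)$ and $\epsilon\in\{0,1\}$ such that $\{g\in G(N):Fg\subseteq S^\epsilon\}$ is not generic in $G(N)$.
\end{lemma}
\begin{proof}
Suppose not. Let $S\in\cF_\phi(N)$, and fix $n$. For finite sets $F$ and $A$, let $\Theta(F,A)$ be the first-order statement
\[\forall g_1,\dots,g_{2^n}\in G\ \ \exists y\ \bigwedge_{j\in[2^n]}\ \bigwedge_{\epsilon\in\{0,1\}}\ \bigvee_{a\in A}\ \bigwedge_{h\in F}\phi(hag_j,y)^\epsilon.\]
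Let $F\subseteq G(M)$ be finite. By our assumption there is a finite $A\subseteq G(N)$ such that, for every $g\in G(N)$ and each $\epsilon$, some $a\in A$ has $Fag\subseteq S^\epsilon$. By (\ref{finite}), $\Theta(F,A)$ holds in $N$. As $M\preccurlyeq N$, there is a finite $A\subseteq G(M)$ such that $\Theta(F,A)$ holds in $M$.

We can therefore choose finite sets $F_i,A_i\subseteq G(M)$ for $i=1,\dots,n$, with $F_1=\{1\}$, $M\models\Theta(F_i,A_i)$ and $F_{i+1}=F_iA_i$.

Next we work downwards from $i=n$ to $i=1$, choosing a parameter $c_i$ and elements $b_w\in G(M)$ for the binary strings $w=(w_i,\dots,w_n)$. Start with $b_\varnothing=1$. Suppose that $b_w$ is defined for all strings $w=(w_{i+1},\dots,w_n)$. Applying $\Theta(F_i,A_i)$ to these at most $2^n$ elements, we get $c_i\in M^y$ and $a_{\epsilon w}\in A_i$ such that
\[M\models\phi(ha_{\epsilon w}b_w,c_i)^\epsilon\quad\text{for all }h\in F_i,\text{ all }w\text{ and both }\epsilon.\]
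Put $b_{\epsilon w}=a_{\epsilon w}b_w$.

For $w\in\{0,1\}^n$ and $i\in[n]$, we have $b_w=hb_{(w_i,\dots,w_n)}$ for some $h\in A_1\cdots A_{i-1}=F_i$. So $\phi(b_w,c_i)$ holds if and only if $w_i=1$. Since $n$ was arbitrary, $\phi$ has the independence property, a contradiction.
\end{proof}

\begin{corollary}\label{unique}
If $M\preccurlyeq N$, then every minimal left ideal $\cJ$ of $E_N$ contains exactly one minimal $G(M)$-subflow.
\end{corollary}
\begin{proof}
Suppose that $X_0$ and $X_1$ are two of them. They are disjoint, so there is a partition of $\cJ$ into clopen sets $D^0\supseteq X_0$ and $D^1\supseteq X_1$. Fix $y\in\cJ$, and let $S=\{g\in G(N):gy\in D^1\}$. By (\ref{closed}), $S\in\cA_N$.

For finite $F\subseteq G(M)$, the open set $\bigcap_{h\in F}h^{-1}D^\epsilon$ contains $X_\epsilon$, so it is non-empty. By minimality, finitely many $G(N)$-translates of it cover $\cJ$. Pulling back along $g\mapsto gy$, we see that $\{g:Fg\subseteq S^\epsilon\}$ is generic for both values of $\epsilon$. This contradicts Lemma \ref{key}.
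\end{proof}

\section{Independence of the model}\label{independence}

Let $M^\#$ be the expansion of $M$ by a predicate for each set in $\cA_M$. Call $N\succcurlyeq M$ a `full extension' of $M$ if it is the $L$-reduct of an elementary extension of $M^\#$. We then fix such an extension and write $S^*\subseteq G(N)$ for the interpretation of $S\in\cA_M$. Condition (\ref{finite}) is first-order for each size of $F$, so $S^*\in\cA_N$.

Every $N\succcurlyeq M$ has an elementary extension $N'$ that is a full extension of $M$. To see this, embed $N$ over $M$ in the reduct of an $|N|^+$-saturated elementary extension of $M^\#$.

\subsection{Lifting automorphisms}

The next proof passes to a nonstandard version of $\cI$ and shows that it has only one minimal subflow. A similar uniqueness property of ultracopowers is used to study automorphisms in \cite{bz}, for flows of a fixed topological group.

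\begin{proposition}\label{lift}
Let $N$ be a full extension of $M$, and let $\cI\subseteq E_M$ and $\cJ\subseteq E_N$ be minimal left ideals. There is a continuous $G(M)$-equivariant map $\rho:\cJ\to\cI$ such that, for every automorphism $\alpha$ of the $G(M)$-flow $\cI$, some automorphism $\tilde\alpha$ of the $G(N)$-flow $\cJ$ satisfies $\rho\tilde\alpha=\alpha\rho$.
\end{proposition}
\begin{proof}
Fix $u\in\cI$. For clopen $D\subseteq\cI$, put $S_D=\{g\in G(M):gu\in D\}$, which lies in $\cA_M$ by (\ref{closed}). The map $D\mapsto S_D^*$ is a $G(M)$-equivariant homomorphism of Boolean algebras. So there is a function $\xi_0:G(N)\to\cI$ determined by
\[\xi_0(a)\in D\iff a\in S_D^*,\]
and it satisfies $\xi_0(ha)=h\xi_0(a)$ for $h\in G(M)$.

Let $G(N)$ act on the compact space $\cI^{G(N)}$ by $(g\xi)(a)=\xi(ag)$, and let $Y$ be the orbit closure of $\xi_0$. Every $\xi\in Y$ satisfies $\xi(ha)=h\xi(a)$ for $h\in G(M)$. Hence the evaluation map $e:Y\to\cI$, $e(\xi)=\xi(1)$, is $G(M)$-equivariant.

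A clopen set $W\subseteq Y$ is a Boolean combination, by some term $\beta$, of sets $\{\xi:\xi(a_i)\in D_i\}$ for $i\in[l]$, where $a_i\in G(N)$ and $D_i\subseteq\cI$ is clopen. Then
\begin{equation}\label{pullback}
\{g\in G(N):g\xi_0\in W\}=\beta\big(a_1^{-1}S_{D_1}^*,\dots,a_l^{-1}S_{D_l}^*\big).
\end{equation}
This set lies in $\cA_N$. So $g\mapsto g\xi_0$ extends to a continuous $G(N)$-equivariant map $\pi:E_N\to Y$.

\medskip\noindent\emph{Claim 1. $Y$ has only one minimal $G(N)$-subflow.}

Let $W$ be clopen, written as above. For $\bar b\in G(M)^l$, let $D_{\bar b}=\beta(b_1^{-1}D_1,\dots,b_l^{-1}D_l)\subseteq\cI$. These sets form a VC-class closed under translation. By Proposition \ref{uniform} there is a single $r$ such that, for every $\bar b$, some $r$ translates of $D_{\bar b}$ or of its complement cover $\cI$. So $M^\#$ satisfies the following sentence: for all $\bar b\in G^l$, some $r$ left translates of $\beta(b_1^{-1}S_{D_1},\dots,b_l^{-1}S_{D_l})$, or some $r$ left translates of its complement, cover $G$.

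Apply this sentence in the extension with $\bar b=\bar a$. By (\ref{pullback}), finitely many translates of $W$, or of $Y\setminus W$, cover the orbit of $\xi_0$. These translates are closed, so they cover $Y$. Thus one of $W$ and $Y\setminus W$ meets every subflow of $Y$. Two distinct minimal subflows would be separated by a clopen set, so the claim follows.

\medskip\noindent\emph{Claim 2. If $\alpha$ is an automorphism of $\cI$, then $\hat\alpha(\xi)=\alpha\circ\xi$ is an automorphism of $Y$.}

The map $\hat\alpha$ is an automorphism of $\cI^{G(N)}$. Since the same argument will apply to $\alpha^{-1}$, it suffices to show that $\hat\alpha(\xi_0)\in Y$. Let $D_1,\dots,D_l\subseteq\cI$ be clopen. Suppose that $b_i\in S_{\alpha^{-1}(D_i)}$ for all $i\in[l]$. Then $\alpha(u)\in\bigcap_ib_i^{-1}D_i$, so by minimality this open set contains $gu$ for some $g\in G(M)$. Therefore
\[M^\#\models\forall\bar b\ \Big(\bigwedge_i b_i\in S_{\alpha^{-1}(D_i)}\to\exists g\in G\ \bigwedge_ib_ig\in S_{D_i}\Big).\]
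In the extension this says that, if $\hat\alpha(\xi_0)(a_i)\in D_i$ for all $i$, then there is $g\in G(N)$ with $(g\xi_0)(a_i)\in D_i$ for all $i$. So every neighbourhood of $\hat\alpha(\xi_0)$ meets the orbit of $\xi_0$, as required.

\medskip
Now put $\rho=e\circ\pi|_{\cJ}$, and let $\alpha$ be given. By Claim 1, $\pi(\cJ)$ is the only minimal subflow of $Y$, so by Claim 2 it is preserved by $\hat\alpha$. Take an idempotent $v\in\cJ$, and take $z\in\cJ$ with $\pi(z)=\hat\alpha\pi(v)$. Then $\pi(gz)=\hat\alpha\pi(gv)$ for all $g\in G(N)$. Letting $g$ tend to $y\in\cJ$, we get $\pi(yz)=\hat\alpha\pi(yv)=\hat\alpha\pi(y)$. By Fact \ref{ellis}, $\tilde\alpha(y)=yz$ is an automorphism of $\cJ$. Finally $\rho\tilde\alpha=e\hat\alpha\pi=\alpha e\pi=\alpha\rho$ on $\cJ$.
\end{proof}

\subsection{Main result}

Let $M\preccurlyeq N$, let $\cI\subseteq E_M$ and $\cJ\subseteq E_N$ be minimal left ideals, and let $u\in\cI$ be an idempotent. There is an idempotent $v\in\cJ$ with $uv=v$. Indeed, take any $y\in\cJ$, and let $v$ be the identity of the group containing $uy$; then $v=(uy)(uy)^{-1}$. Fix such a $v$, and define
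\[\lambda:\cI\to\cJ,\qquad\lambda(x)=xv.\]
Note that $\lambda(u)=v$, and that $v\cJ=uv\cJ\subseteq u\cJ$.

\begin{lemma}\label{embedding}
The map $\lambda$ is an isomorphism from $\cI$ onto the unique minimal $G(M)$-subflow of $\cJ$, and $\lambda(u\cI)=u\cJ$.
\end{lemma}
\begin{proof}
For each $y\in\cJ$, the set $\cI y$ is a minimal $G(M)$-subflow of $\cJ$. So $\cI y=\cI v$ by Corollary \ref{unique}. In particular $uy\in\cI v$, whence $uy=u(uy)\in u\cI v$. This gives $u\cJ=\lambda(u\cI)$.

It remains to prove injectivity. Let $N'\succcurlyeq N$ be a full extension of $M$, let $\cJ'\subseteq E_{N'}$ be a minimal left ideal, and let $\rho:\cJ'\to\cI$ be given by Proposition \ref{lift}. For $z\in\cJ'$, the map $x\mapsto\rho(\lambda(x)z)$ is an endomorphism of $\cI$. It is injective by Fact \ref{ellis}, and hence so is $\lambda$.
\end{proof}

\begin{lemma}\label{fullcase}
If $N$ is a full extension of $M$, then $u\cJ=v\cJ$, and the inverse of $\lambda:u\cI\to v\cJ$ is $\tau$-continuous.
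\end{lemma}
\begin{proof}
Let $\rho$ be given by Proposition \ref{lift}. Then $\rho\lambda$ is an automorphism of $\cI$. Composing $\rho$ with the inverse of this automorphism preserves the lifting property, so we may assume that $\rho\lambda=\mathrm{id}$. In particular $\rho(v)=u$.

Let $k\in u\cI$. Lifting the automorphism $x\mapsto xk$ and using Fact \ref{ellis}, we get $\tilde k\in v\cJ$ such that
\begin{equation}\label{intertwine}
\rho(y\tilde k)=\rho(y)k\quad\text{for all }y\in\cJ.
\end{equation}
Taking $y=v$ gives $\rho(\tilde k)=k$. Now $\tilde k\in v\cJ\subseteq u\cJ\subseteq\lambda(\cI)$, and $\rho$ inverts $\lambda$ on this last set. So $\tilde k=\lambda(k)$. Hence $u\cJ=\lambda(u\cI)\subseteq v\cJ$, and the two sets are equal.

For $A\subseteq u\cI$, equation (\ref{intertwine}) shows that $\rho\times\rho$ maps $\Gamma(\lambda(A))$ into $\Gamma(A)$. It sends $(v,\lambda(k))$ to $(u,k)$. By Lemma \ref{graph}, $\lambda(k)\in\cl(\lambda(A))$ implies $k\in\cl(A)$.
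\end{proof}

\begin{theorem}\label{main}
For any $M\preccurlyeq N$ we have $u\cJ=v\cJ$, and $\lambda:u\cI\to v\cJ$ is a group isomorphism and a $\tau$-homeomorphism.
\end{theorem}
\begin{proof}
Let $N'\succcurlyeq N$ be a full extension of $M$, and let $\cJ'\subseteq E_{N'}$ be a minimal left ideal. Choose an idempotent $w\in\cJ'$ with $vw=w$, and define $\lambda':\cJ\to\cJ'$ by $\lambda'(y)=yw$. Then $uw=uvw=w$, so $u\cJ'=w\cJ'$ by Lemma \ref{fullcase}.

Let $y\in u\cJ$. Then $yw\in u\cJ'=w\cJ'$, and so $vyw=yw$ because $vw=w$. By Lemma \ref{embedding} applied to $N\preccurlyeq N'$, the map $\lambda'$ is injective. Thus $vy=y$. This proves that $u\cJ=v\cJ$.

By Lemma \ref{embedding}, $\lambda$ is now a bijection $u\cI\to v\cJ$. For $k\in u\cI$ we have $v(kv)=kv$, and therefore
\[\lambda(xk)=xkv=(xv)(kv)=\lambda(x)\lambda(k)\quad\text{for all }x\in\cI.\]
So $\lambda$ is a homomorphism on $u\cI$. The same identity shows that $\lambda\times\lambda$ maps $\Gamma(A)$ into $\Gamma(\lambda(A))$ for all $A\subseteq u\cI$. By Lemma \ref{graph}, $\lambda$ is $\tau$-continuous.

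What we have proved so far applies equally to $N\preccurlyeq N'$, so $\lambda':v\cJ\to w\cJ'$ is $\tau$-continuous. The composite $\lambda'\lambda$ is the map $k\mapsto kw$, whose inverse is $\tau$-continuous by Lemma \ref{fullcase}. Hence $\lambda^{-1}=(\lambda'\lambda)^{-1}\lambda'$ is $\tau$-continuous.
\end{proof}

Any two models have a common elementary extension, so this proves Theorems \ref{A} and \ref{B}.

\begin{remark}
Under NIP there are at most $2^{|T|}$ global types invariant over a model of size $|T|$. So Theorem \ref{A} recovers the cardinality bound of \cite{stonestrom}. We have not reproved the injectivity of restriction to $S_G(M)$ from that paper, and it has no local analogue. For example, in $M=(\mathbb{Z},+,<)$ let $\phi(x;y_1,y_2)$ say that $y_1\leqslant x\leqslant y_2$ and that $x-y_1$ is even. The local Ellis group is $\mathbb{Z}/2\mathbb{Z}$. But all instances of $\phi$ over $M$ are finite, so its two elements have the same $\phi$-type over $M$.
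\end{remark}

\section{VC-sets and dimension in compact groups}\label{compact}

This section contains no model theory. Let $K$ be a compact Hausdorff group with completed Haar probability measure $\eta$.

\subsection{Essential families}

\begin{definition}
A family $(P_i,Q_i)_{i<\kappa}$ of pairs of disjoint closed subsets of $K$ is `essential' if the following holds. Whenever $s\subseteq\kappa$ is finite and $f_i:K\to[0,1]$ ($i\in s$) are continuous functions with $f_i=0$ on $P_i$ and $f_i=1$ on $Q_i$, there is $x\in K$ with $f_i(x)=1/2$ for all $i\in s$.
\end{definition}

This is a classical notion of dimension theory. We need the following standard observation.

\begin{lemma}\label{essential}
If $\kappa\leqslant\omega$ and $\dim K\geqslant\kappa$, then $K$ has an essential family of length $\kappa$.
\end{lemma}
\begin{proof}
Choose a finite or infinite chain $K=K_0\geqslant K_1\geqslant\cdots$ of closed normal subgroups such that each $K/K_j$ is Lie and the numbers $d_j=\dim(K_{j-1}/K_j)$ sum to at least $\kappa$. One-parameter subgroups lift along continuous epimorphisms of compact groups \cite[Chapter 9]{hm}. Lifting canonical coordinates of the second kind, we get continuous maps $\gamma_j:[0,1]^{d_j}\to K_{j-1}$ that are injective modulo $K_j$. By induction on $j$, the map
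\[\Phi_j:[0,1]^{d_1+\dots+d_j}\to K,\qquad\Phi_j(\bar t_1,\dots,\bar t_j)=\gamma_1(\bar t_1)\cdots\gamma_j(\bar t_j)\]
is injective modulo $K_j$.

For a coordinate $t_i$ in the $j$th block, put $P_i=\Phi_j(\{t_i=0\})K_j$ and $Q_i=\Phi_j(\{t_i=1\})K_j$. These sets are closed and disjoint. For every $j'\geqslant j$, the map $\Phi_{j'}$ sends the faces $\{t_i=0\}$ and $\{t_i=1\}$ into $P_i$ and $Q_i$. The Poincar\'e--Miranda theorem, applied to the functions $f_i\circ\Phi_{j'}$ for large $j'$, shows that the family is essential.
\end{proof}

\subsection{Smoothing a VC-set}

Let $B\subseteq K$ be a measurable set whose left translates have VC-dimension at most $d$. For non-empty open $W\subseteq K$, let $\eta_W$ be the normalized restriction of $\eta$ to $W$, and put
\[f_W(x)=\eta_W(x^{-1}B)=\eta(xW\cap B)/\eta(W).\]
Then $f_W(xa)=f_{aW}(x)$. Since translation is continuous in $L^1(\eta)$, the function $f_W$ is uniformly continuous, and $f_W\to\mathbf{1}_B$ in $L^1(\eta)$ as $W$ shrinks through the open neighbourhoods of the identity.

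We show that there are many such functions whose middle level sets have bounded overlap. The proof is the symmetrization argument of Vapnik and Chervonenkis. A related statement about generically stable measures appears in \cite{hps}.

\begin{lemma}\label{thin}
For every open neighbourhood $V$ of the identity and every $n$, there are non-empty open sets $W_1,\dots,W_n\subseteq V$ such that, for each $x\in K$, at most $d$ of the numbers $f_{W_j}(x)$, $j\in[n]$, lie in $[2/5,3/5]$.
\end{lemma}
\begin{proof}
Put $\ell=d+1$ and $I_t=[t/10,1-t/10]$ for $t\in[4]$. Let $r$ be given by Fact \ref{vc} for $d$ and $\varepsilon=1/10$. Since $\ell>d$, we can choose $m\geqslant1$ so large that
\[p:=2(\ell+1)\big(r(\ell+m)+1\big)^d\Big/\binom{\ell+m}{\ell}\quad\text{satisfies}\quad\binom n\ell p<1.\]
Let $U$ be an open neighbourhood of the identity with $UU\subseteq V$. Choose an open neighbourhood $W\subseteq U$ of the identity so small that $f=f_W$ satisfies $\eta(f^{-1}(I_1))\leqslant\eta(U)/m$. Then
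\begin{equation}\label{small}
\eta_U\{a:f(xa)\in I_1\}\leqslant1/m\quad\text{for all }x\in K.
\end{equation}
By uniform continuity there is a finite $X\subseteq K$ such that, for every $x'\in K$, some $x\in X$ satisfies $|f(xa)-f(x'a)|\leqslant1/10$ for all $a\in K$.

Call an $\ell$-tuple $(a_1,\dots,a_\ell)$ `bad' if there is $x\in X$ with $f(xa_j)\in I_3$ for all $j\in[\ell]$. We claim that $\ell$ independent samples from $\eta_U$ form a bad tuple with probability at most $p$.

Take independent samples $a_1,\dots,a_{\ell+m}$. For $x\in X$, let $T_t(x)=\{j\in[\ell+m]:f(xa_j)\in I_t\}$. Call an $\ell$-element set $J\subseteq[\ell+m]$ `exceptional' if there is $x\in X$ with $J\subseteq T_3(x)$ and $|T_1(x)|\leqslant\ell+1$. Suppose that $(a_1,\dots,a_\ell)$ is bad, and fix a witness $x$. By (\ref{small}) and Markov's inequality, with conditional probability at least $1/2$ at most one $j>\ell$ lies in $T_1(x)$. In that case $[\ell]$ is exceptional. By symmetry, then,
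\[\Pr\big((a_1,\dots,a_\ell)\text{ is bad}\big)\leqslant2\,\mathbb{E}(\text{number of exceptional sets})\Big/\binom{\ell+m}{\ell}.\]

We bound the number of exceptional sets for each fixed outcome. Apply Fact \ref{vc} to $\eta_W$ and the finitely many sets $(xa_j)^{-1}B$, with $x\in X$. We get $b_1,\dots,b_r$ such that the proportion of $l\in[r]$ with $xa_jb_l\in B$ is always within $1/10$ of $f(xa_j)$. Let $T(x)$ be the set of $j$ for which this proportion lies in $I_2$, so that $T_3(x)\subseteq T(x)\subseteq T_1(x)$. The set $T(x)$ depends only on the trace of $x^{-1}B$ on the points $a_jb_l$. So there are at most $(r(\ell+m)+1)^d$ sets $T(x)$. Each exceptional set is contained in one that has size at most $\ell+1$, and such a set has at most $\ell+1$ subsets of size $\ell$. This proves the claim.

Since $\binom n\ell p<1$, there are $a_1,\dots,a_n\in U$ no $\ell$ of which form a bad tuple. By the choice of $X$, no $x'\in K$ has $f(x'a_j)\in I_4=[2/5,3/5]$ for $\ell$ values of $j$. Take $W_j=a_jW$.
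\end{proof}

\section{The dimension of the Ellis group}

Fix a model $M$ and an Ellis group $K=u\cI$ of $E_M$, with the $\tau$-topology. By Fact \ref{hausdorff}, $K$ is a compact Hausdorff group. The idea of applying VC-theory to its Haar measure comes from \cite{cgk}. Its use for bounding dimension comes from \cite{stonestrom}, following \cite{hrushovski}. Those two papers estimate packing numbers; we will instead construct an ict-pattern.

\subsection{Clopen sets and the $\tau$-topology}

The first lemma is essentially a consequence of \cite[Lemma 3.1]{kpr}. It is what allows us to avoid countability assumptions.

\begin{lemma}\label{separate}
Let $P,Q\subseteq K$ be disjoint and $\tau$-closed. There are a clopen set $D\subseteq E_M$ and a $\tau$-open neighbourhood $V$ of $u$ such that $PV\cap D=\varnothing$ and $QV\subseteq D$.
\end{lemma}
\begin{proof}
Choose $V$ so that the $\tau$-closures $P'$ and $Q'$ of $PV$ and $QV$ are disjoint. Suppose that $x$ lies in the closure of $P'$ in $E_M$. Then $(gu,gx)\in\Gamma(P')$ for all $g\in G(M)$. Letting $g\to u$ gives $(u,ux)\in\Gamma(P')$, so $ux\in P'$ by Lemma \ref{graph}. The same holds for $Q'$. Thus $P'$ and $Q'$ have disjoint closures in $E_M$, and a clopen set separates them.
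\end{proof}

\begin{lemma}\label{realize}
Let $X,A\subseteq K$ be finite, and let $D_1,\dots,D_l\subseteq E_M$ be clopen. There are elements $\hat x,\check a\in G(M)$, for $x\in X$ and $a\in A$, such that $\hat x\check a\in D_i\iff xa\in D_i$ for all $x,a,i$. Consequently, for clopen $D\subseteq E_M$, the left translates of $D\cap K$ in $K$ form a VC-class.
\end{lemma}
\begin{proof}
By continuity of right multiplication, choose $\hat x$ so close to $x$ that $\hat xa\in D_i\iff xa\in D_i$ for all $a,i$. Then, by continuity of left multiplication by the elements $\hat x$, choose $\check a$ close enough to $a$. For the last assertion, if the sets $x^{-1}(D\cap K)$, $x\in X$, shatter $A$, then the $G(M)$-translates of $D$ shatter a set of the same size.
\end{proof}

\subsection{Main result}

\begin{theorem}\label{ict}
If $\kappa\leqslant\omega$ and $\dim K\geqslant\kappa$, then there is an ict-pattern of depth $\kappa$ in $G$ whose formulas belong to $\Delta$.
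\end{theorem}
\begin{proof}
By Lemma \ref{essential}, take an essential family $(P_i,Q_i)_{i<\kappa}$ in $K$. Let $D_i$ and $V_i$ be given by Lemma \ref{separate}, and let $D_i$ be defined by $\phi_i(x,c_i)$, where $\phi_i\in\Delta$. The set $B_i=D_i\cap K$ is measurable by Fact \ref{hausdorff}. By Lemma \ref{realize}, its left translates have finite VC-dimension $d_i$. Let $r_i$ be given by Fact \ref{vc} for $d_i$ and $\varepsilon=1/20$. Let $\psi_i(x;y_1,\dots,y_{r_i})\in\Delta$ say that the proportion of $l\in[r_i]$ for which $\phi_i(x,y_l)$ holds lies in $[9/20,11/20]$.

Fix a finite $s\subseteq\kappa$ and $n\geqslant1$. We first find parameters $e_{i,j}$, for $i\in s$ and $j\in[n]$, and elements $g_\sigma\in G(M)$, for $\sigma:s\to[n]$, such that for all $i$ and $\sigma$:
\begin{equation}\label{weak}
\psi_i(g_\sigma,e_{i,j})\text{ holds for }j=\sigma(i),\text{ and holds for at most }d_i\text{ values of }j.
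\end{equation}
Apply Lemma \ref{thin} to $B_i$ and $V_i$ to get open sets $W_{i,j}\subseteq V_i$. Write $f_{i,j}(x)=\eta_{W_{i,j}}(x^{-1}B_i)$. This function is $0$ on $P_i$ and $1$ on $Q_i$. Since the family is essential, for each $\sigma$ there is $x_\sigma\in K$ with $f_{i,\sigma(i)}(x_\sigma)=1/2$ for all $i\in s$.

There are finitely many $x_\sigma$. So by Fact \ref{vc} there are $b_{i,j,l}\in K$, for $l\in[r_i]$, such that for every $\sigma$ the proportion of $l$ with $x_\sigma b_{i,j,l}\in D_i$ is within $1/20$ of $f_{i,j}(x_\sigma)$. This proportion lies in $[9/20,11/20]$ when $j=\sigma(i)$. Whenever it lies in that interval we have $f_{i,j}(x_\sigma)\in[2/5,3/5]$, and this happens for at most $d_i$ values of $j$.

Apply Lemma \ref{realize} to the points $x_\sigma$ and $b_{i,j,l}$, and put $g_\sigma=\hat x_\sigma$. By bi-invariance, $\phi_i(x\check b_{i,j,l},c_i)$ is equivalent to an instance $\phi_i(x,c_{i,j,l})$. The tuples $e_{i,j}=(c_{i,j,l})_{l\in[r_i]}$ then satisfy (\ref{weak}).

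It remains to remove the extra values of $j$. Given $m$, choose indices $J(i,t)\in[n]$, for $i\in s$ and $t\in[m]$, independently and uniformly at random. For a path $\theta:s\to[m]$, put $\sigma(i)=J(i,\theta(i))$. Then $g_\sigma$ satisfies $\psi_i(x,e_{i,J(i,\theta(i))})$ for all $i$. If $t\neq\theta(i)$, then $J(i,t)$ is independent of $\sigma$, so $\psi_i(g_\sigma,e_{i,J(i,t)})$ holds with probability at most $d_i/n$. There are at most $|s|m^{|s|+1}$ such events, so for $n$ large we can avoid all of them. The array $(e_{i,J(i,t)})$ is then a finite ict-pattern with rows $s$ and $m$ columns. The formulas $\psi_i$ do not depend on $s$ or $m$, so compactness finishes the proof.
\end{proof}

Taking $\Delta$ to be the set of all bi-invariant formulas, we get Theorem \ref{C} for the Ellis group.

Now let $\Delta$ be generated by $\phi$, and suppose that there is an ict-pattern of finite depth $d$ with formulas in $\Delta$. Its first $n$ columns involve $O(n)$ instances of $\phi$, and at least $n^d$ $\phi$-types over these instances are realized. So $d$ is at most the VC-codensity of $\phi$. This proves Theorem \ref{D}(1).

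\subsection{Quotients of $G$}\label{quotients}

The remaining cases of Theorems \ref{C} and \ref{D} follow by mapping $K$ onto the group in question. The next lemma is well known; the map goes back to \cite{newelski1}.

\begin{lemma}\label{onto}
Let $C$ be a compact Hausdorff group, and let $\theta:E_M\to C$ be a continuous surjection that is a homomorphism on $G(M)$. Then $\theta|_K:K\to C$ is a $\tau$-continuous epimorphism. In particular $\dim C\leqslant\dim K$.
\end{lemma}
\begin{proof}
Taking limits first in the right variable and then in the left, we see that $\theta$ is a semigroup homomorphism. So $\theta(u)=1$ and $\theta(uxu)=\theta(x)$ for all $x\in E_M$, which gives surjectivity on $K$. For $A\subseteq K$, the continuous map $(x,y)\mapsto\theta(x)^{-1}\theta(y)$ sends $\Gamma(A)$ into $\overline{\theta(A)}$. By Lemma \ref{graph}, $\theta(\cl(A))\subseteq\overline{\theta(A)}$.
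\end{proof}

Below, $C=G/H$ for a type-definable normal subgroup $H$ of bounded index. We give $C$ the logic topology, and we choose $M$ to meet every coset of $H$. By Lemma \ref{onto}, it suffices to show that the quotient map $G(M)\to C$ extends continuously to $E_M$. For $H=G^{00}$ this follows from continuity of the canonical map $S_G(\CC)\to G/G^{00}$, which completes the proof of Theorem \ref{C}.

Now let $\Delta$ be generated by a bi-invariant NIP formula $\phi$. There is a smallest bounded-index subgroup $G^{00}_\phi$ that is type-definable by Boolean combinations of instances of $\phi$. It is normal, and the canonical map $S_\phi(\CC)\to G/G^{00}_\phi$ is continuous; see \cite[Section 4]{cp} and the start of \cite[Section 7]{stonestrom}. Restricting this map to $E_M$ proves Theorem \ref{D}(2).

Finally, let $\mu$ be a definable left-invariant global Keisler measure on $\phi$-formulas. Following \cite[Section 7]{hrushovski}, in the notation of \cite{stonestrom}, put
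\[G^{00}_{\phi,\mu}=\{g\in G(\CC):\mu(\phi(gx,b)\triangle\phi(x,b))=0\text{ for all }b\}.\]
This is a type-definable normal subgroup of bounded index.

\begin{proof}[Proof of Theorem \ref{D}(3)]
Let $H=G^{00}_{\phi,\mu}$, and consider the functions
\[F_{b,b'}(g)=\mu(\phi(gx,b)\triangle\phi(x,b')).\]
By left-invariance of $\mu$ they are constant on cosets of $H$, and by definability of $\mu$ they are continuous on $C=G/H$. They also separate points. Indeed, if $Hg\neq Hg'$, then left-invariance gives $b$ with $\mu(\phi(gx,b)\triangle\phi(g'x,b))>0$. Choosing $b'$ so that $\phi(x,b')$ is equivalent to $\phi(g'x,b)$, we get $F_{b,b'}(g)>0=F_{b,b'}(g')$. So these functions embed $C$ as a closed subset of a power of $[0,1]$. It is therefore enough to extend each $F_{b,b'}|_{G(M)}$ continuously to $E_M$.

Fix $\varepsilon>0$. The sets $\phi(gx,b)\triangle\phi(x,b')$, $g\in G(M)$, form a VC-class. Apply Fact \ref{vc} to its finite subfamilies, and then use saturation. We get $a_1,\dots,a_r\in G(\CC)$ such that, for all $g\in G(M)$, the number $F_{b,b'}(g)$ is within $\varepsilon$ of the proportion of $l$ for which $\phi(ga_l,b)$ and $\phi(a_l,b')$ have different truth values. By right-invariance of $\phi$, this proportion is a function of $g$ whose finitely many level sets lie in $\cA_M$. So it extends continuously to $E_M$. Being a uniform limit of such functions, so does $F_{b,b'}|_{G(M)}$.
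\end{proof}

\begin{example}\label{sharp}
Let $G=\mathrm{SO}_2^{\,d}$ in the real field. Then $\dprk(G)=d$, and $G/G^{00}$ is the $d$-dimensional torus. So equality holds in Theorem \ref{C}. Let $U$ be a product of $d$ short open arcs, and let $\phi(x,y)$ be the bi-invariant formula $x\in yU$. Any $n$ translates of $U$ cut $G$ into $O(n^d)$ pieces, so $\phi$ has VC-codensity at most $d$. Finite intersections of translates of $U$ give arbitrarily small neighbourhoods of the identity, so $G^{00}_\phi=G^{00}$. If $\mu$ is induced by Haar measure, then also $G^{00}_{\phi,\mu}=G^{00}$. Hence all three groups in Theorem \ref{D} have dimension exactly $d$.
\end{example}

\end{document}
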